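\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conjecture}[thm]{Conjecture}

\title{\vspace{-0.7cm}Cliques in unions of two comparability graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that a graph on $n$ vertices is the union of two comparability graphs and has no independent set of size three. How large a clique must it contain? Kor\'andi and Tomon conjectured that the answer is $n^{1-o(1)}$. We disprove this conjecture by constructing such graphs with clique number at most $n^{9/10}$. We also show that there is always a clique of size $n^{8/15-o(1)}$, which improves by a power of $n$ on the bound given by Ramsey's theorem.

If the independence number is only required to be at most a constant $m$, then our construction gives an exponent which tends to $3/4$ as $m$ grows.
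\end{abstract}

\section{Introduction}

The \emph{comparability graph} of a partial order joins two elements if they are comparable. By Dilworth's theorem \cite{Di}, a comparability graph on $n$ vertices has a clique or an independent set of size at least $\sqrt n$. Repeated application of the dual form of this theorem shows that if an $n$-vertex graph $G$ is the union of $r$ comparability graphs, then its independence number and clique number satisfy
\begin{equation}\label{eq:basic}
n\le \alpha(G)\,\omega(G)^r .
\end{equation}
This inequality is a basic tool in combinatorial geometry. For example, Larman, Matou\v{s}ek, Pach and T\"or\H{o}csik \cite{LMPT} used it with $r=4$ to find $n^{1/5}$ pairwise disjoint or pairwise intersecting sets among any $n$ convex sets in the plane. Dumitrescu and T\'oth \cite{DT} began the study of how sharp it is. Kor\'andi and Tomon \cite{KT} found unions of two comparability graphs in which $\alpha(G)$ and $\omega(G)$ are both $n^{1/3+o(1)}$. Recently, Cames van Batenburg, Chudnovsky, Cook, Davies, Kim and Oum \cite{CCCDKO} showed that equality can hold in \eqref{eq:basic} for all values of $r$ and $\omega(G)$.

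Much less is known when the independence number is small. Let $f(n)$ be the minimum clique number of an $n$-vertex graph which is the union of two comparability graphs and whose complement is triangle-free. Inequality \eqref{eq:basic} gives $f(n)\ge\sqrt{n/2}$. The bound of Ajtai, Koml\'os and Szemer\'edi \cite{AKS} on Ramsey numbers gives $f(n)=\Omega(\sqrt{n\log n})$ without using the partial orders at all. Kor\'andi and Tomon \cite{KT} conjectured that the truth is almost linear.

\begin{conjecture}\label{conj}
$f(n)=n^{1-o(1)}$.
\end{conjecture}

Their motivation came from conflict-free colorings. The \emph{rectangle Delaunay graph} of a planar point set joins two points if the axis-parallel rectangle which they span contains no other point of the set. It is the union of the Hasse diagrams of two posets of dimension at most two. Such a Hasse diagram is triangle-free, and its complement is the union of two comparability graphs. Using these graphs and an argument of Chen, Pach, Szegedy and Tardos \cite{CPST}, Kor\'andi and Tomon observed that $f(n)=O(n(\log\log n)^2/\log n)$. A recent construction of Tomon \cite{To} improves this to $f(n)\le n2^{-\Omega(\sqrt{\log n})}$. On the other hand, Keller \cite{Ke} has proved that every rectangle Delaunay graph on $n$ points has an independent set of size $n^{1-o(1)}$. Thus Conjecture \ref{conj} holds for the graphs which motivated it.

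We show that in general it is false.

\begin{thm}\label{thm:upper}
For all sufficiently large $n$, we have $f(n)\le n^{9/10}$.
\end{thm}

The conjecture is stated in \cite{KT} for unions of two ``perfect (or comparability)'' graphs, and Theorem \ref{thm:upper} refutes both versions. For perfect graphs, a counterexample can already be obtained from the Hasse diagrams with independence number $O(n^{3/4})$ of Suk and Tomon \cite{ST}. Indeed, the complement of a Hasse diagram is the union of the incomparability graph of the poset and the comparability graph formed by the relations which are not covers, and both are perfect. However, the first of these is a comparability graph only if the poset has dimension at most two \cite{DM}, and then Keller's theorem applies.

Our second result shows that the exponent $1/2$ is not the correct one either.

\begin{thm}\label{thm:lower}
For all sufficiently large $n$, we have $f(n)\ge n^{8/15}/(\log n)^4$.
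\end{thm}

Kor\'andi and Tomon also raised the problem for larger independence numbers. Let $f(n,m)$ be the minimum clique number of an $n$-vertex union of two comparability graphs whose complement is $K_{m+1}$-free. Thus $f(n,2)=f(n)$, and \eqref{eq:basic} gives $f(n,m)\ge\sqrt{n/m}$. For large $m$ we can reduce the exponent in Theorem \ref{thm:upper}.

\begin{thm}\label{thm:general}
For every $\varepsilon>0$ there is an $m$ such that $f(n,m)\le n^{3/4+\varepsilon}$ for all sufficiently large $n$.
\end{thm}

Sections \ref{sec:upper}, \ref{sec:lower} and \ref{sec:general} contain the proofs of the three theorems, in this order. In all of them we work with the complement $H$ of our graph and think of its vertices as points in the plane. Our constructions are unions of complete multipartite graphs, each of which occupies all the points in some axis-parallel rectangle. For the lower bound we show that, after deleting at most half of the vertices, any $H$ in question can be drawn so that each edge spans a rectangle with few points in it.

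We write $[m]=\{1,\ldots,m\}$, and $\log$ denotes the logarithm to base $2$. We often use the following form of Chernoff's inequality. If $X$ is a sum of independent random variables with values in $[0,1]$, then
\begin{equation}\label{eq:chernoff}
\mathbb{P}(X\ge x)\le 2^{-x}\qquad\text{for all } x\ge 6\,\mathbb{E}X .
\end{equation}

\section{Kor\'andi-Tomon conjecture}\label{sec:upper}

This section is devoted to Theorem \ref{thm:upper}. We first describe how a finite table gives rise to arbitrarily large unions of two comparability graphs, and bound their clique number in terms of the table. We then obtain a suitable table from the field with $64$ elements.

An \emph{$m$-table} consists of two nonempty finite sets $A,B$ and two maps $\sigma,\tau:A\times B\to[m]$. We view the pair $(a,b)$ as a step from the state $\sigma(a,b)$ to the state $\tau(a,b)$. For maps $g:B\to[m]$ and $h:A\to[m]$, let $M_{g,h}$ be the $A\times B$ matrix given by
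\[
M_{g,h}(a,b)=\begin{cases}1&\text{if }\sigma(a,b)=g(b)\text{ and }\tau(a,b)=h(a),\\ 0&\text{otherwise.}\end{cases}
\]
Let $\lambda$ be the maximum of the spectral norm $\|M_{g,h}\|$ over all $g$ and $h$. Let $\mu$ be the minimum, over all $i,j\in[m]$, of the number of steps from $i$ to $j$. The \emph{size} $q$ and the \emph{gain} $\gamma$ of the table are
\[
q=\max\{|A|,|B|\},\qquad \gamma=\frac{m\mu}{\lambda\sqrt{|A||B|}} .
\]

Fix an $m$-table with positive gain and a positive integer $L$. A \emph{walk} is a sequence of steps $(a_1,b_1),\ldots,(a_L,b_L)$ for which there are states $s_0,\ldots,s_L\in[m]$ with
\[
\sigma(a_t,b_t)=s_{t-1}\quad\text{and}\quad\tau(a_t,b_t)=s_t\qquad\text{for all }1\le t\le L.
\]
By choosing the states first, we see that there are at least $m^{L+1}\mu^L$ walks. For $0\le t\le L$, let $\Omega_t=A^t\times B^{L-t}$, and regard these $L+1$ sets as disjoint. The \emph{$t$th address} of the walk is
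\[
(a_1,\ldots,a_t;\,b_{t+1},\ldots,b_L)\in\Omega_t ,
\]
and its \emph{$t$th state} is $s_t$. Given a multiset $V$ of walks, we define a graph $H=H(V)$ on $V$. Two walks are adjacent if for some $t$ they have

\vspace{0.15cm}
{\bf (i)} the same $t$th address, and

\vspace{0.1cm}
{\bf (ii)} different $t$th states.
\vspace{0.15cm}

\noindent
In this case we say that the edge has \emph{level} $t$. Tomon's construction \cite{To} also places bipartite graphs in a hierarchy of rectangles. There the edges have to be cover relations. Here they need not be, because the walks with a given address span a complete multipartite graph, and this alone gives transitivity.

\begin{lem}\label{lem:orders}
The complement of $H$ is the union of two edge-disjoint comparability graphs.
\end{lem}
\begin{proof}
Fix linear orders of $A$ and $B$. Let $X$ be the linear order of $V$ which compares the words $a_1a_2\ldots a_L$ lexicographically, and let $Y$ be the one which compares the words $b_Lb_{L-1}\ldots b_1$ lexicographically. In both orders ties are broken arbitrarily. The walks with a given address form the intersection of an interval of $X$ with an interval of $Y$.

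Suppose that $x$ precedes $y$ in $X$ and that $xy$ is not an edge of $H$. We put $x<_1y$ if $y$ precedes $x$ in $Y$, and $x<_2y$ otherwise. It remains to check that both relations are transitive. Let $x<_iz<_iy$. Then $z$ lies between $x$ and $y$ in both $X$ and $Y$, and $x<_iy$ holds unless $xy$ is an edge of $H$. If $xy$ is an edge of level $t$, then $z$ has the same $t$th address as $x$ and $y$. Its $t$th state differs from that of at least one of them. Hence $xz$ or $zy$ is an edge of $H$, a contradiction.
\end{proof}

Next we show that edges of different levels never lie in a common triangle.

\begin{lem}\label{lem:clique}
The graph $H$ is $K_{m+1}$-free.
\end{lem}
\begin{proof}
Consider two walks joined by an edge of level $t$. If $t<L$, then they have the same $b_{t+1}$ and different values of $s_t=\sigma(a_{t+1},b_{t+1})$, so they differ in $a_{t+1}$. Thus, also when $t=L$, the longest common prefix of their words $a_1\ldots a_L$ has length exactly $t$. Similarly, using $s_t=\tau(a_t,b_t)$, the longest common prefix of their words $b_L\ldots b_1$ has length exactly $L-t$.

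Among the three lengths of the pairwise longest common prefixes of three words, the smallest occurs at least twice. So among the levels of the three edges of a triangle, both the smallest and the largest occur at least twice, and the three levels are equal. It follows that all edges of a clique have the same level $t$. The vertices of the clique then have distinct $t$th states, so there are at most $m$ of them.
\end{proof}

We now turn to the independent sets of $H$. For a map $\varphi:\Omega_0\cup\cdots\cup\Omega_L\to[m]$, let $C_\varphi$ be the set of all walks whose $t$th state is the value of $\varphi$ at their $t$th address, for every $t$. In an independent set, any two walks with the same $t$th address have the same $t$th state. Therefore every independent set of $H$ lies in some $C_\varphi$. We bound the size of $C_\varphi$ by a product of matrix norms, as one does for walks in expanders (see \cite{AFWZ}).

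\begin{lem}\label{lem:container}
For every $\varphi$, the set $C_\varphi$ contains at most a $\gamma^{-L}$ fraction of all walks.
\end{lem}
\begin{proof}
For $1\le t\le L$, define a matrix $P_t$ with rows indexed by $\Omega_t$ and columns indexed by $\Omega_{t-1}$ as follows. For $u\in A^{t-1}$, $v\in B^{L-t}$, $a\in A$ and $b\in B$, the entry in row $(u,a;v)$ and column $(u;b,v)$ is $1$ if
\[
\sigma(a,b)=\varphi(u;b,v)\quad\text{and}\quad\tau(a,b)=\varphi(u,a;v).
\]
All other entries are $0$. The sequences of addresses of the walks in $C_\varphi$ are precisely the sequences $(w_0,\ldots,w_L)$ with $w_t\in\Omega_t$ and $P_t(w_t,w_{t-1})=1$ for all $t\ge1$. Hence $|C_\varphi|$ is the sum of the entries of $P_LP_{L-1}\cdots P_1$.

The matrix $P_t$ is block diagonal, with one block for each pair $(u,v)$. This block is $M_{g,h}$, where $g(b)=\varphi(u;b,v)$ and $h(a)=\varphi(u,a;v)$. Thus $\|P_t\|\le\lambda$. Multiplying on both sides by all-one vectors, we obtain
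\[
|C_\varphi|\le\sqrt{|\Omega_L|}\cdot\lambda^L\cdot\sqrt{|\Omega_0|}=\Big(\lambda\sqrt{|A||B|}\Big)^L=\gamma^{-L}(m\mu)^L .
\]
There are at least $(m\mu)^L$ walks, so the lemma follows.
\end{proof}

Any $2$-table with gain greater than $1$ would now disprove Conjecture \ref{conj}, by taking $V$ to be the set of all walks. Since there are not many maps $\varphi$, we get a better exponent from a random sample. This is a standard step in Ramsey constructions (see \cite{AR,MV}).

\begin{lem}\label{lem:sample}
Suppose that there is an $m$-table of size $q$ and gain $\gamma>1$, and let $\beta=\log q/\log(q\gamma)$. Then $f(n,m)=O(n^\beta\log n)$, where the implied constant depends on the table.
\end{lem}
\begin{proof}
Let $L$ be the least positive integer with $(q\gamma)^L\ge n$. Then $L=O(\log n)$ and $q^L\le qn^\beta$. Put $K=(L+1)q^L$. There are at most $K$ addresses, and hence at most $m^K$ maps $\varphi$.

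Let $V$ consist of $n$ walks chosen independently and uniformly at random. By Lemma \ref{lem:container}, the expected number of them in a given $C_\varphi$ is at most $n\gamma^{-L}\le q^L$. By \eqref{eq:chernoff}, the probability that some $C_\varphi$ contains at least $6mK$ of them is at most $m^K2^{-6mK}<1$. So for some choice of $V$ the graph $H(V)$ has independence number less than $6mK=O(n^\beta\log n)$. By Lemmas \ref{lem:orders} and \ref{lem:clique}, its complement has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
We construct a $2$-table, naming the two states $1$ and $-1$. Let $A=\mathbb{F}_{64}$ and $B=\mathbb{F}_{64}\setminus\{0\}$. Write $\psi(z)=(-1)^{\mathrm{Tr}(z)}$, where $\mathrm{Tr}$ is the trace from $\mathbb{F}_{64}$ to $\mathbb{F}_2$. Fix $\theta\in\mathbb{F}_{64}\setminus\{0,1\}$, and put
\[
\sigma(a,b)=\psi(ab),\qquad\tau(a,b)=\psi(\theta ab).
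\]
For each $b\in B$, the elements $b$ and $\theta b$ are linearly independent over $\mathbb{F}_2$. So each of the four pairs of states arises from exactly $16$ values of $a$, and $\mu=63\cdot16=1008$.

We claim that $\lambda\le20$. For $c\in\mathbb{F}_{64}$, define $e_c\in\mathbb{R}^A$ by $e_c(a)=\psi(ac)$. These $64$ vectors are pairwise orthogonal and have length $8$. For any $g:B\to\{\pm1\}$ and $h:A\to\{\pm1\}$, we have
\[
4M_{g,h}(a,b)=\big(1+g(b)\psi(ab)\big)\big(1+h(a)\psi(\theta ab)\big).
\]
Let $D$ be the diagonal matrix with entries $h(a)$, and let $u\in\mathbb{R}^B$ be a unit vector. Then
\[
4M_{g,h}u=\Big(\sum_{b}u_be_0+\sum_{b}u_bg(b)e_b\Big)+D\sum_{b}u_be_{\theta b}+D\sum_{b}u_bg(b)e_{(1+\theta)b},
\]
where all sums are over $B$. As $0\notin B$, the first term has squared length $64\big((\sum_bu_b)^2+1\big)\le64(63+1)$. Since $\theta$ and $1+\theta$ are nonzero and $D$ preserves lengths, each of the other two terms has length $8$. Therefore $\|M_{g,h}u\|\le(64+8+8)/4=20$, as claimed.

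The table thus has size $q=64$ and gain
\[
\gamma\ge\frac{2\cdot1008}{20\sqrt{64\cdot63}}=\frac{\sqrt{4032}}{40}.
\]
Since $4032^3=65548320768>65536000000=16\cdot40^6$, we have $\gamma>2^{2/3}$. The exponent in Lemma \ref{lem:sample} therefore satisfies $\beta<6/(6+2/3)=9/10$. This inequality is strict, so $f(n)\le n^{9/10}$ for large $n$.
\end{proof}

\section{Triangle-free complements}\label{sec:lower}

Here we prove Theorem \ref{thm:lower}. We first reduce it to a statement about triangle-free graphs on planar point sets, Theorem \ref{thm:points} below, and then prove that statement.

Let $G$ be the union of the comparability graphs of two partial orders $<_1$ and $<_2$ on $n\ge2$ vertices, and suppose that its complement $H$ is triangle-free. Write $\omega=\omega(G)=\alpha(H)$. Neighborhoods in $H$ are independent, so $H$ has maximum degree at most $\omega$. We would like to recover two linear orders like those in Lemma \ref{lem:orders}. The difficulty is that a pair may now be comparable in both $<_1$ and $<_2$. To deal with this, define a digraph $D=D(<_1,<_2)$ which has an arc from $x$ to $y$ if $x$ is below $y$ in at least one of the two orders and above $y$ in neither.

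\begin{lem}\label{lem:acyclic}
No clique of $G$ contains a directed cycle of $D$.
\end{lem}
\begin{proof}
We work inside a fixed clique. Write $x\prec_1y$ if $x\ne y$ and there is a sequence $x=x_0<_1x_1<_1\cdots<_1x_j=y$ in the clique whose consecutive terms are incomparable in $<_2$. This relation is transitive. If a pair is incomparable in $<_2$, then it is comparable in $<_1$, and hence in $\prec_1$. Write $x\prec_2y$ if $x<_2y$ and $x,y$ are incomparable in $\prec_1$. Then each pair is related by exactly one of $\prec_1$ and $\prec_2$.

We claim that $\prec_2$ is transitive. Let $x\prec_2z\prec_2y$, so that $x<_2y$. Suppose that $x$ and $y$ are comparable in $\prec_1$, and take a sequence which shows this. If $z$ were equal to a term of the sequence, or comparable with one in $\prec_1$, then it would be comparable in $\prec_1$ with $x$ or $y$, which is not the case. So $z$ is comparable in $<_2$ with every term. Since $x<_2z<_2y$, it lies in $<_2$ between some two consecutive terms. But these are incomparable in $<_2$, and the claim follows.

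The union of $\prec_1$ and $\prec_2$ is a tournament. A directed triangle in it would have two consecutive arcs from the same transitive relation, which is impossible. So it is a linear order. If $D$ has an arc from $x$ to $y$, then neither $y\prec_1x$ nor $y\prec_2x$. Hence all arcs of $D$ go forward in this linear order.
\end{proof}

We deduce that $D$ is close to being acyclic. The proof adapts the sampling argument of Bender and Ron \cite{BR} so that the sample is a clique of $G$. Put $d=100\,\omega\lceil\ln n\rceil$.

\begin{lem}\label{lem:degenerate}
There is a linear order of the vertices in which fewer than $dn$ arcs of $D$ go backward.
\end{lem}
\begin{proof}
It is enough to show that every nonempty vertex set $U$ has a vertex with fewer than $d$ out-neighbors in $U$. Indeed, we can then put this vertex last, delete it and repeat. Suppose instead that each $u\in U$ has a set $N_u\subset U$ of exactly $d$ out-neighbors. As $|U|>d$, the number $T=\lfloor|U|/(12\omega)\rfloor$ is at least $|U|/(24\omega)$.

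Pick $z_1,\ldots,z_T\in U$ independently and uniformly at random. A vertex is \emph{free} at step $j$ if it has no neighbor in $H$ among $z_1,\ldots,z_{j-1}$. Let $Z$ be the set of those $z_j$ which are free at step $j$. Then $Z$ is a nonempty clique of $G$.

Fix $u\in U$. The sum $\sum_{j=1}^T|N_H(z_j)\cap N_u|/\omega$ has independent terms in $[0,1]$, and its expectation is at most $Td/|U|\le d/(12\omega)$. So by \eqref{eq:chernoff}, with probability at least $1-2^{-d/(2\omega)}$, at least $d/2$ vertices of $N_u$ are free at every step. Whenever this many are free, the next choice is one of them with conditional probability at least $d/(2|U|)$. Therefore
\[
\mathbb{P}(Z\cap N_u=\emptyset)\le2^{-d/(2\omega)}+\Big(1-\frac{d}{2|U|}\Big)^T\le2e^{-d/(48\omega)}<\frac2{n^2}\le\frac1n .
\]
Thus for some outcome every vertex of $U$ has an out-neighbor in $Z$. Then $Z$ contains a directed cycle, contrary to Lemma \ref{lem:acyclic}.
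\end{proof}

A \emph{$\Delta$-drawing} of a graph is a placement of its vertices in the plane, no two on a horizontal or vertical line, such that for every edge $xy$ the open axis-parallel rectangle with opposite corners $x$ and $y$ contains at most $\Delta$ vertices. We call this the \emph{rectangle of} $xy$.

\begin{lem}\label{lem:drawing}
Some induced subgraph of $H$ with at least $n/2$ vertices has a $(2\omega+16d)$-drawing.
\end{lem}
\begin{proof}
Let $X$ be the order given by Lemma \ref{lem:degenerate} for $D(<_1,<_2)$. Reversing $<_1$ does not change $G$, so the lemma also gives an order $Y$ for $D(>_1,<_2)$. Let $F$ be the graph of all pairs which carry a backward arc in one of these two cases. It has fewer than $2dn$ edges, so at least $n/2$ vertices have degree at most $8d$ in $F$. Keep these vertices, and use their positions in $X$ and $Y$ as coordinates.

Let $xy$ be an edge of $G$ which is not in $F$, with $x$ before $y$ in $X$. There is no arc from $y$ to $x$ in $D(<_1,<_2)$, so $x<_1y$ or $x<_2y$. If $x$ is also before $y$ in $Y$, then in the same way $y<_1x$ or $x<_2y$, and together these statements give $x<_2y$. If $y$ is before $x$ in $Y$, then $x<_1y$ or $y<_2x$, and we get $x<_1y$.

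Now let $xy$ be an edge of $H$ with $x$ before $y$ in $X$, and let $z$ be a vertex in its rectangle. If neither $xz$ nor $zy$ is an edge of $H\cup F$, then $x<_iz<_iy$ for some $i$. This is impossible, as $x$ and $y$ are incomparable in both orders. So there are at most $2(\omega+8d)$ choices for $z$.
\end{proof}

Theorem \ref{thm:lower} will follow from this lemma and the next result.

\begin{thm}\label{thm:points}
Let $\Delta$ be a positive integer, and let $H$ be a triangle-free graph on $n\ge2$ vertices which has a $\Delta$-drawing. If $\alpha(H)\le\Delta$, then $n=O(\Delta^{15/8}\log^4n)$.
\end{thm}

Fix $H$ and its drawing as in Theorem \ref{thm:points}. Let $N$ and $k$ be the powers of $2$ with $n\le N<2n$ and $k\le\Delta^{1/8}<2k$, and put $\ell=\log(2N)$. We may assume that the vertices lie in $[N]^2$, and that $k\le N$ since otherwise $n<\Delta$. For a power of two $w\le N$, we cut $[N]^2$ into $N/w$ \emph{vertical strips} of width $w$, and likewise into \emph{horizontal strips}. The $k$ vertical strips of width $N/k$ are the \emph{columns}, and the $k$ horizontal ones are the \emph{rows}.

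Our aim is to find an independent set by choosing a small piece of each strip at random. The next lemma prepares the strips for this. It separates the points according to whether they dominate many others in their own cell. A similar distinction, within groups of consecutive levels of a poset, was used by Fox, Lee and Sudakov \cite{FLS}, and grids and monotone chains were used for rectangle Delaunay graphs by Ajwani, Elbassioni, Govindarajan and Ray \cite{AEGR}.

\begin{lem}\label{lem:strips}
For every vertex set $U$ there are a subset $U'$ with $|U'|\ge|U|/(16\ell)$ and a power of two $a\le N$ such that the vertical strips of width $a$ have the following properties.

\vspace{0.15cm}
{\bf (i)} Every edge of $H[U']$ lies within a row or within a strip.

\vspace{0.1cm}
{\bf (ii)} The points of $U'$ in each strip can be divided into $2k$ parts, possibly empty, each of which induces a graph whose components have at most $5\Delta$ vertices.
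\end{lem}
\begin{proof}
A \emph{$w$-cell} is the intersection of a row with a vertical strip of width $w$. Call $x\in U$ \emph{$w$-exposed} if one of the four open quadrants with apex $x$ contains at most $\Delta$ points of $U$ from the $w$-cell of $x$. Every point is $1$-exposed. Assign to each $x$ the largest power of two $w\le N$ for which it is $w$-exposed, together with the direction of a quadrant which shows this. There are at most $4\ell$ possibilities, so a set $U_1$ of at least $|U|/(4\ell)$ points receives the same $w$ and the same direction. By symmetry, assume that the direction is northeast. Let $a=\min\{2w,N\}$.

Suppose that $x,y\in U_1$ are adjacent, and lie in different rows and different strips of width $a$. Then $a=2w$. Take the quadrant with apex $x$ which contains $y$. Its intersection with the $2w$-cell of $x$ lies inside the rectangle of $xy$. Hence $x$ is $2w$-exposed, contrary to the choice of $w$. This proves (i) for every subset of $U_1$.

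Each strip consists of at most $2k$ of the $w$-cells, and these will give the parts in (ii). Let $C$ be the set of points of $U_1$ in one $w$-cell. Each point of $C$ has at most $\Delta$ points of $C$ to its northeast. By double counting, at least half of the points of $C$ have at most $2\Delta$ points of $C$ to their southwest. Call the set of these points $C'$. Let $xy$ be an edge inside $C'$, with $x$ to the left of $y$. A point of $C'$ whose first coordinate is between those of $x$ and $y$ is northeast of $x$, or southwest of $y$, or in the rectangle of $xy$. So there are at most $4\Delta$ such points.

Cut $C'$ from left to right into groups of $5\Delta$ points, the last of which may be smaller. Then an edge between two different groups must join consecutive groups. Keep either all odd-numbered or all even-numbered groups, whichever contain more points. Doing this in every cell leaves a set $U'$ which satisfies (ii) and has size at least $|U_1|/4$.
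\end{proof}

Inside a small component of a triangle-free graph, we can reduce the degrees by splitting off a few independent sets. This leads to the following random choice.

\begin{lem}\label{lem:select}
Let $U$ be a vertex set which is divided into strips satisfying property (ii) of Lemma \ref{lem:strips}. Let $J$ be a positive integer and $p=1/(4kJ)$. There are a subgraph $H'$ of $H[U]$ with maximum degree at most $5\Delta/J$ and a random set $S\subset U$ with the following properties. Each point lies in $S$ with probability $p$. An edge between two strips lies in $S$ with probability $p^2$. An edge within a strip lies in $S$ with probability $4kp^2$ if it belongs to $H'$, and never lies in $S$ otherwise.
\end{lem}
\begin{proof}
Consider a component of one of the parts. As long as some remaining vertex has more than $5\Delta/J$ remaining neighbors in this component, remove all these neighbors. Each removed set is independent, and fewer than $J$ sets are removed. Give these sets distinct colors from $\{1,\ldots,J\}$. What is left of the component has maximum degree at most $5\Delta/J$, and we let $H'$ be the union of these leftover graphs over all components. Color the vertices of $H'$ independently and uniformly at random with colors from $\{J+1,\ldots,2J\}$.

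For each strip, independently, choose one of the $2k$ parts and one of the $2J$ colors uniformly at random. Let $S$ consist of the points which lie in the chosen part of their strip and have the chosen color. Each point lies in $S$ with probability $p$, and points in different strips do so independently. An edge within a strip can lie in $S$ only if its ends are in the same part, hence in the same component, and have the same color. This is possible only for edges of $H'$. Such an edge lies in $S$ with probability $p/J=4kp^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:points}]
Apply Lemma \ref{lem:strips} to the set of all vertices, and apply it again to the resulting set with the two coordinates interchanged. We obtain a set $U$ with $|U|\ge n/(256\ell^2)$, a family of vertical strips and a family of horizontal strips. Both families satisfy (ii) on $U$. Every edge of $H[U]$ lies within a row or a vertical strip, and also within a column or a horizontal strip.

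We first bound the number $e_0$ of edges of $H[U]$ which lie within no strip of either family. Such an edge lies within a \emph{square}, that is, the intersection of a row and a column. If the vertical strips have width at least $N/k$, then each column lies in one of them, and $e_0=0$. Otherwise each vertical strip lies in a column, so every edge of $H[U]$ lies within a row or a column. For $x\in U$, let $\Gamma(x)$ be the set of neighbors of $x$ in $U$ which lie in the square of $x$. View the points of $U$ as the edges of a bipartite multigraph between rows and columns. Its maximum degree is at most $N/k$, so by K\H{o}nig's edge coloring theorem $U$ splits into $N/k$ sets, each with at most one point in any row or column. As $x$ ranges over one of these sets, the sets $\Gamma(x)$ are disjoint and independent, and there are no edges between them. So their sizes add up to at most $\Delta$. Hence $2e_0\le\sum_{x\in U}|\Gamma(x)|\le N\Delta/k$, and in both cases $e_0\le n\Delta/k$.

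Now apply Lemma \ref{lem:select} to the vertical strips with $J=k^2$, and independently to the horizontal strips with $J=k^3$. Let $S$ be the intersection of the two random sets. Each point of $U$ lies in $S$ with probability $p=1/(16k^7)$. We count separately the edges within no strip, those within a vertical but not a horizontal strip, and those within a horizontal strip. This shows that the expected number of edges in $S$ is at most
\[
p^2\Big(e_0+4k\cdot\frac n2\cdot\frac{5\Delta}{k^2}+(4k)^2\cdot\frac n2\cdot\frac{5\Delta}{k^3}\Big)\le p^2E,\qquad\text{where }E=\frac{51\,n\Delta}{k}.
\]
Let $\rho=|U|/(2E)$. As $k^8\le\Delta$, we have $\rho\le k/(102\Delta)<p$. Keep each point of $S$ independently with probability $\rho/p$, and then delete one end of every remaining edge. The result is an independent set, so taking expectations gives
\[
\Delta\ge\rho|U|-\rho^2E=\frac{|U|^2}{4E}\ge\frac{kn}{204\cdot256^2\,\ell^4\Delta}.
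\]
Since $k>\Delta^{1/8}/2$, we conclude that $n=O(\Delta^{15/8}\ell^4)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Apply Theorem \ref{thm:points} to the subgraph given by Lemma \ref{lem:drawing}, with $\Delta=2\omega+16d=O(\omega\log n)$. We get $n=O(\omega^{15/8}(\log n)^{47/8})$, that is, $\omega=\Omega(n^{8/15}/(\log n)^{47/15})$. As $47/15<4$, the theorem follows.
\end{proof}

\section{$K_{m+1}$-free complements}\label{sec:general}

To prove Theorem \ref{thm:general}, we return to the construction of Section \ref{sec:upper} and use a random table. We estimate $\lambda$ by counting the ones in submatrices. The passage from such counts to the spectral norm is standard (see \cite{BN}), and we include the short argument.

\begin{lem}\label{lem:random}
For all sufficiently large $m$, there is an $m$-table of size $m^3$ and gain $\Omega(m/(\log m)^{3/2})$.
\end{lem}
\begin{proof}
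Let $q=m^3$ and $A=B=[q]$, and choose all values of $\sigma$ and $\tau$ independently and uniformly from $[m]$. By the usual Chernoff bounds, with probability $1-o(1)$ we have $\mu\ge m^4/2$, and each of the maps $\sigma(\cdot,b)$ and $\tau(a,\cdot)$ takes every value at most $2m^2$ times. In this case all row and column sums of every $M_{g,h}$ are at most $2m^2$.

For nonempty sets $R\subset A$ and $C\subset B$ of sizes $r$ and $c$, let $e_{g,h}(R,C)$ be the number of ones of $M_{g,h}$ in $R\times C$. For fixed $R,C,g,h$, it is binomial with mean $rc/m^2$, and it depends only on the restrictions of $h$ to $R$ and of $g$ to $C$. Given $r$ and $c$, there are at most $(qm)^{r+c}=m^{4(r+c)}$ choices for the two sets and the two restrictions. By \eqref{eq:chernoff}, the inequality
\[
e_{g,h}(R,C)\le\frac{6rc}{m^2}+5(r+c)\log m
\]
holds for all choices with probability at least $1-\sum_{r,c\ge1}m^{-(r+c)}=1-o(1)$. Fix a table with all these properties.

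We also have $e_{g,h}(R,C)\le2m^2\min\{r,c\}$. Note that $(r+c)\min\{r,c\}\le2rc$, and that $\min\{x+y,z\}\le x+\sqrt{yz}$ for nonnegative $x,y,z$. Since $\sqrt{rc}\le m^3$, it follows that
\[
e_{g,h}(R,C)\le\frac{6rc}{m^2}+\sqrt{20m^2rc\log m}\le11m\sqrt{\log m}\cdot\sqrt{rc}.
\]

As $M_{g,h}$ is nonnegative, its norm is the maximum of $u^TM_{g,h}v$ over nonnegative unit vectors $u,v$. For such vectors, let $R_s=\{a:u_a>s\}$ and $C_t=\{b:v_b>t\}$. If $u_{(1)}\ge\cdots\ge u_{(q)}$ are the entries of $u$, then by the Cauchy-Schwarz inequality
\[
\int_0^\infty\sqrt{|R_s|}\,ds=\sum_{i=1}^qu_{(i)}\big(\sqrt i-\sqrt{i-1}\big)\le\sum_{i=1}^q\frac{u_{(i)}}{\sqrt i}\le\sqrt{1+\ln q}.
\]
The same bound holds for $v$. Therefore
\[
u^TM_{g,h}v=\int_0^\infty\!\!\int_0^\infty e_{g,h}(R_s,C_t)\,ds\,dt\le11m\sqrt{\log m}\,(1+\ln q).
\]
Thus $\lambda=O(m(\log m)^{3/2})$, and the gain is $m\mu/(\lambda q)\ge m^2/(2\lambda)=\Omega(m/(\log m)^{3/2})$.
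\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
For the table in Lemma \ref{lem:random} we have $q=m^3$ and $q\gamma\ge m^{4-o(1)}$. So if $m$ is large enough, then $\gamma>1$ and the exponent $\beta$ in Lemma \ref{lem:sample} is less than $3/4+\varepsilon$. For such an $m$ we get $f(n,m)\le n^{3/4+\varepsilon}$ for all large $n$.
\end{proof}

\section{Concluding Remarks}

We have shown that $n^{8/15-o(1)}\le f(n)\le n^{9/10}$ for large $n$. This settles the conjecture of Kor\'andi and Tomon, but it does not determine the exponent of $f(n)$, and we have no reason to think that either bound is sharp. By Lemma \ref{lem:sample}, a single $2$-table with a larger ratio $\log\gamma/\log q$ would improve the upper bound.

Randomness is not needed to disprove the conjecture. If we take all walks of length $L$ in the table over $\mathbb{F}_{64}$, we obtain an explicit graph on $n=2\cdot2016^L$ vertices. By Lemma \ref{lem:container}, its clique number is at most $(20\sqrt{4032})^L<1270^L<n^{0.94}$.

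Our proof of the lower bound relies on the fact that neighborhoods in a triangle-free graph are independent, and it does not cover larger values of $m$. Is there an absolute constant $c>0$ such that $f(n,m)\ge n^{1/2+c}$ for every fixed $m$ and all large $n$? Theorem \ref{thm:general} shows that such a constant cannot exceed $1/4$.

\end{document}
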